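\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\CA{\mathcal{A}}
\newcommand\CL{\mathcal{L}}
\newcommand\dav{d_{\rm av}}

\begin{document}

\title[Correction Terms of Cyclic Branched Covers]{Correction Terms of Cyclic Branched Covers:\\
Growth Rates and a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot whose Alexander polynomial has no root on the unit circle, and let $\Sigma_n$ be its $n$-fold cyclic branched cover. We prove that the Heegaard Floer correction terms of $\Sigma_n$ are additive up to a bounded error when two covers are cut open and joined. It follows that the correction term of the canonical spin-c structure is a linear function of $n$ up to a bounded error, and so are the smallest, the largest and the average correction term. The correction term of a uniformly chosen spin-c structure obeys a central limit theorem. The main tool is an estimate for the change of the correction term under a local modification of a surgery diagram, with no definiteness assumption.
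\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in an integral homology three sphere, and let $\Sigma_n$ be its $n$-fold cyclic branched cover. If $\Sigma_n$ is a rational homology sphere, each spin-c structure $\fs$ on it has a correction term $d(\Sigma_n,\fs)\in\Q$ \cite{OS1}. Typically the number of spin-c structures is exponential in $n$, and the correction terms are very hard to compute.

This paper describes their behavior for large $n$ when the Alexander polynomial $\Delta_K$ has no root on the unit circle. The idea is to compare $\Sigma_{n+m}$ with $\Sigma_n\#\Sigma_m$. These manifolds are related by a bounded number of surgeries, but the resulting cobordism is indefinite in general, and the usual inequality for correction terms does not apply to it. We show that the hypothesis on $\Delta_K$ bounds the rational genus of the surgery curves, and that this bound can take the place of definiteness.

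\subsection{Cyclic branched covers}
The classical invariants of $\Sigma_n$ have well understood asymptotics. By Fox's formula, the order of $H_1(\Sigma_n)$ is $\prod_{\omega^n=1}|\Delta_K(\omega)|$ whenever this product is nonzero. Riley \cite{Ri} and Gonz\'alez-Acu\~na and Short \cite{GS} proved that its exponential growth rate is given by the Mahler measure of $\Delta_K$. Garoufalidis and Kricker \cite{GK} computed the Casson--Walker invariant of $\Sigma_n$, and expressed its linear growth rate through the signature function and the $2$-loop part of the Kontsevich integral.

\begin{defn}
A knot $K$ is \emph{expansive} if $\Delta_K$ has no root on the unit circle.
\end{defn}

Knots with $\Delta_K=1$ are expansive, and so is the figure-eight knot. For an expansive knot, every $\Sigma_n$ is a rational homology sphere. It has exactly one spin-c structure that is invariant under the deck group (see \S\ref{sec:periodic}). We denote this \emph{canonical} structure by $\fs_0$.

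\subsection{Correction terms}
Manolescu and Owens \cite{MO} introduced the concordance invariant $2d(\Sigma_2,\fs_0)$. Jabuka \cite{Ja} extended it to a homomorphism $\delta_q(K)=2d(\Sigma_q,\fs_0)$ on the concordance group for every prime power $q$. Grigsby, Ruberman and Strle \cite{GRS} used the other spin-c structures as well. Calculations in unbounded degree are available for special families, notably torus knots \cite{Ja,Tw}. Lidman and Manolescu \cite{LM} proved inequalities for the rank of Floer homology under certain unbranched coverings.

The results on homology and on the Casson--Walker invariant raise the following question: do the correction terms of $\Sigma_n$ have a growth rate, and how are they distributed over the spin-c structures? We answer it for all expansive knots.

\begin{mainthm}
Let $K$ be an expansive knot in an integral homology three sphere. There are real numbers $d_0$, $d_{\min}$, $\dav$, $d_{\max}$, a number $\sigma\geq0$ and a constant $c_1$, all determined by $K$, for which the following assertions hold.
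\begin{enumerate}
\item For every $n\geq1$, the four numbers
\[
d(\Sigma_n,\fs_0)~,\quad \min_{\fs}d(\Sigma_n,\fs)~,\quad \frac{1}{|H_1(\Sigma_n)|}\sum_{\fs}d(\Sigma_n,\fs)~,\quad \max_{\fs}d(\Sigma_n,\fs)
\]
are within $c_1$ of $nd_0$, $nd_{\min}$, $n\dav$ and $nd_{\max}$, respectively. Every real number between the minimum and the maximum is within $c_1$ of a correction term of $\Sigma_n$.
\item Choose $\fs$ uniformly among the spin-c structures on $\Sigma_n$. The standard deviation of $d(\Sigma_n,\fs)$ is within $c_1$ of $\sigma\sqrt n$. As $n\to\infty$,
\[
\frac{d(\Sigma_n,\fs)-n\dav}{\sqrt n}
\]
converges in distribution to the centered normal law of variance $\sigma^2$.
\item $\sigma>0$ if and only if $d_{\min}<d_{\max}$. In particular, if $\sigma=0$, then $|d(\Sigma_n,\fs)-nd_0|\leq c_1$ for all $n$ and $\fs$.
\end{enumerate}
\end{mainthm}

Thus a single real number determines the whole sequence of Jabuka's invariants up to a bounded error.

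\begin{cor}\label{cor:conc}
For an expansive knot $K\subset S^3$, the difference $\delta_q(K)-2q\,d_0(K)$ is bounded as $q$ ranges over the prime powers. The rate $d_0$ is a real valued homomorphism on the group of smooth concordance classes of expansive knots. It is nonzero on a topologically slice knot.
\end{cor}

The normal law is nondegenerate already for the figure-eight knot; see Appendix \ref{sec:examples}. To our knowledge, neither the existence of these rates nor a limit law was known before. We do not obtain a closed formula for the rates. We also prove nothing about knots with an Alexander root on the unit circle: for them the basic bound \eqref{eq:wiener} is false.

\subsection{Surgery diagrams}\label{sec:diagrams}
The notation below is in force for the whole paper. Floer homology, and hence $d$ and $\delta_q$, is taken with coefficients in $\Z/2$. For a real matrix $M$, let $\|M\|$ be the largest sum of absolute values along a row or a column. This norm is submultiplicative, and does not increase on passing to a submatrix.

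Let $L\subset S^3$ be an oriented framed link with invertible linking matrix $\Lambda$. Surgery on $L$ gives a rational homology sphere $S^3_L$. An integer vector $w$, indexed by the components, is \emph{characteristic} if $w_i\equiv\Lambda_{ii}\bmod 2$. It is the first Chern class of a unique spin-c structure on the trace of the surgery. Restriction identifies the spin-c structures on $S^3_L$ with the characteristic vectors modulo the image of $2\Lambda$. Write $d(L,w)$ for the corresponding correction term. If $w$ is given on a larger link, it is understood to be restricted to $L$.

\begin{defn}
Let $R\geq1$. A framed link is \emph{$R$-local} if its framings are at most $R$ in absolute value, and it has a diagram in which each component takes part in at most $R$ crossings. It is \emph{$R$-regular} if, in addition, its linking matrix is invertible and $\|\Lambda^{-1}\|\leq R$.
\end{defn}

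There is no restriction on the number of components. An $R$-local link has $\|\Lambda\|\leq2R$, and its sublinks are $R$-local.

\subsection{Contents of this paper}
In \S\ref{sec:surgery} we recall the facts about Floer homology that are needed, and bound the effect of one surgery in terms of the rational genus. For null-homologous knots, genus bounds of this kind go back to Fr{\o}yshov \cite{Fr} and Rasmussen \cite{Ra}. Reading the correction term off the mapping cone is an idea from \cite{OS3,NW2}.

\S\ref{sec:local} proves the main estimate, Theorem \ref{thm:local}. It compares two regular links which differ in a bounded number of components.

In \S\ref{sec:periodic} the estimate is applied to periodic surgery diagrams of the covers. Spin-c structures are encoded by words, and the correction term becomes an almost additive function of the word. Such codings by means of an $\ell^1$ inverse are familiar in algebraic dynamics \cite{LS}.

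The Main Theorem is proved in \S\ref{sec:proof}. Its probabilistic part is analogous to the central limit theorems for quasimorphisms \cite{CF,BH}, and we give a direct argument. Appendix \ref{sec:examples} treats two examples.

\begin{rmk}
The numbering of the constants $c_1,c_2,\dots$ starts afresh in each section. None of them depends on the degree of a cover or on the total number of components of a link.
\end{rmk}

\section{Correction Terms and Knot Surgery}\label{sec:surgery}

\subsection{Known results}
We normalize $HF^-$ to be the homology of the subcomplex $\{i\leq0\}$. For a rational homology sphere $Y$, the correction term $d(Y,\fs)$ is then the largest degree of a homogeneous element of $HF^-(Y,\fs)$ that is not $U$-torsion. It is additive under connected sum, and changes sign with the orientation. Suppose that $W$ is a negative definite cobordism from $Y$ to another rational homology sphere $Y'$, built from $2$-handles. By \cite[\S9]{OS1}, every spin-c structure $\fu$ on $W$ satisfies
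\begin{equation}\label{eq:definite}
d(Y',\fu)-d(Y,\fu)\geq\tfrac14\big(c_1(\fu)^2+b_2(W)\big)~.
\end{equation}

Let $\kappa\subset Y$ be an oriented knot with meridian $\mu$. A \emph{rational Seifert surface} for $\kappa$ is a connected, oriented, properly embedded surface $F$ in the exterior, whose boundary is a nonempty family of parallel essential curves oriented coherently with $\kappa$. The \emph{rational genus} \cite{CG} is
\[
\|\kappa\|=\inf_F\frac{\max\{0,-\chi(F)\}}{2\,|\mu\cdot\partial F|}~.
\]

\begin{thm}[{\cite{Ni}, \cite[Theorems 1.1 and 2.2]{NW1}}]\label{thm:NW}
Suppose that $\gamma\geq\frac12+\|\kappa\|$.
\begin{enumerate}
\item $|d(Y,\fs+{\rm PD}[\kappa])-d(Y,\fs)|\leq2\gamma$ for every $\fs$.
\item With the symmetric normalization of the Alexander grading, the group $\widehat{HFK}(Y,\kappa)$ is supported in $[-\gamma,\gamma]$.
\end{enumerate}
\end{thm}

By (ii), the complex $CFK^\infty(Y,\kappa)$ is filtered homotopy equivalent to one whose generators $[x,i,j]$ all have $|j-i|\leq\gamma$. We always use such a model.

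Now give $\kappa$ a framing. Let $Y'$ be the result of the surgery, and let $W$ be the $2$-handle cobordism from $Y$ to $Y'$. Let $S\in H_2(W;\Q)$ be the class that maps to the core of the handle in $H_2(W,Y;\Q)$. Set
\[
f=S\cdot S\qquad\text{and}\qquad q(\fu)=\langle c_1(\fu),S\rangle~.
\]
When $f\neq0$, the manifold $Y'$ is a rational homology sphere and $c_1(\fu)^2=q(\fu)^2/f$.

The next statement is the mapping cone formula of Ozsv\'ath and Szab\'o, with the absolute gradings given by Hedden and Levine.

\begin{thm}[{\cite{OS3}, \cite[Theorem 1.1 and \S2]{HL}}]\label{thm:cone}
Suppose that $f>0$, and fix a spin-c structure $\ft$ on $Y'$. Its extensions to $W$ form a sequence $(\fu_l)_{l\in\Z}$. There are rational numbers $s_l$ such that
\[
\fu_{l+1}|_Y=\fu_l|_Y+{\rm PD}[\kappa]~,\qquad s_{l+1}=s_l+f~,\qquad |q(\fu_l)|=|2s_l-f|~.
\]
Let $C_l=CFK^\infty(Y,\kappa,\fu_l|_Y)$, $A_l=C_l\{i\leq0,\,j\leq s_l\}$ and $B_l=C_l\{i\leq0\}$. For all large $T$, the complex $CF^-(Y',\ft)$ is homotopy equivalent, as a graded complex over $(\Z/2)[U]$, to the cone of
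\[
v+h:\bigoplus_{l=-T}^{T}A_l\longrightarrow\bigoplus_{l=-T+1}^{T}B_l~.
\]
Here $v:A_l\to B_l$ is the inclusion, and $h:A_l\to B_{l+1}$ is the inclusion into $C_l\{j\leq s_l\}$ followed by a homotopy equivalence. In the cone, both maps have degree $-1$, and $B_l$ has the grading of $CF^-(Y,\fu_l|_Y)$ increased by $\frac14(c_1(\fu_l)^2-5)$.
\end{thm}

\subsection{The effect of one surgery}

\begin{prop}\label{prop:one}
For every $R\geq1$ there is a constant $c_2$ with the following property. Suppose that $\frac12+\|\kappa\|\leq R$ and $R^{-1}\leq|f|\leq R$. Then every spin-c structure $\fu$ on $W$ satisfies
\[
|d(Y',\fu)-d(Y,\fu)|\leq c_2\big(1+|q(\fu)|\big)~.
\]
\end{prop}

\begin{proof}
Reversing all orientations changes the signs of $f$ and of the correction terms. So assume that $f>0$. Put $\gamma=R$ and $\ft=\fu|_{Y'}$, and use the notation of Theorem \ref{thm:cone}. Let $e$ be the smallest index with $s_e>-\gamma$. Then
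\begin{equation}\label{eq:qe}
|q(\fu_e)|=|2s_e-f|\leq2\gamma+f~.
\end{equation}
Let $N\leq2\gamma/f+1$ be the number of indices with $|s_l|<\gamma$, and let $M=\lceil2\gamma\rceil$. We first show that
\begin{equation}\label{eq:sandwich}
-2NM\leq d(Y',\ft)-d(Y,\fu_e)-\tfrac14\big(c_1(\fu_e)^2-1\big)\leq0~.
\end{equation}
The upper bound is \eqref{eq:definite} for $-W$.

\smallskip
(\emph{The lower bound})\;
Since $|j-i|\leq\gamma$ on generators, the following three facts hold.
\begin{itemize}
\item If $s_l\geq\gamma$, then $A_l=B_l$.
\item If $s_l\leq-\gamma$, then $A_l=C_l\{j\leq s_l\}$, so $h_*$ is an isomorphism on $H_*(A_l)$.
\item If $s_l>-\gamma$, then $U^MB_l\subset A_l$.
\end{itemize}
For $l\geq e$, set $M_l=M$ if $s_l<\gamma$ and $M_l=0$ otherwise. Then $U^{M_l}H_*(B_l)$ lies in the image of $v_*$. Take $T$ so large that $-T<e$ and $s_T\geq\gamma$.

Let $y\in H_*(B_e)$ be a homogeneous non-torsion element of the largest degree. Choose homogeneous classes $x'_l\in H_*(A_l)$, successively for $e\leq l\leq T$, so that
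\[
v_*x'_e=U^{M_e}y\qquad\text{and}\qquad v_*x'_l=U^{M_l}h_*x'_{l-1}\quad(l>e)~.
\]
Put $x_l=U^{M_{l+1}+\dots+M_T}x'_l$ for these $l$. For $l=e-1,e-2,\dots,-T$, put $x_l=h_*^{-1}v_*x_{l+1}$. Then $v_*x_l=h_*x_{l-1}$ whenever $-T<l\leq T$, and $v_*x_e=U^{NM}y$.

Hence $(x_l)$ is a homogeneous non-torsion element of the kernel of $v_*+h_*$. It lifts to a homogeneous non-torsion element of the homology of the cone. The degree of the lift is
\[
d(Y,\fu_e)+\tfrac14\big(c_1(\fu_e)^2-5\big)-2NM+1~,
\]
which proves \eqref{eq:sandwich}.

\smallskip
(\emph{Changing the extension})\;
By \eqref{eq:qe} and \eqref{eq:sandwich}, $|d(Y',\ft)-d(Y,\fu_e)|$ is bounded in terms of $R$. The given structure $\fu$ is some $\fu_l$, and
\[
2f\,|l-e|=|2s_l-2s_e|\leq|q(\fu)|+2\gamma+f~.
\]
Theorem \ref{thm:NW}(i) gives $|d(Y,\fu)-d(Y,\fu_e)|\leq2\gamma|l-e|$. The proposition follows from these three estimates.
\end{proof}

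\section{Local Modifications of a Framed Link}\label{sec:local}

The goal of this section is the following estimate.

\begin{thm}\label{thm:local}
For all $R\geq1$ and $r\geq1$ there is a constant $c_1$ with the following property. Let $\hat L$ be an $R$-local link which is the union of two $R$-regular sublinks $L$ and $L'$. Suppose that at most $r$ components lie outside $L\cap L'$. Then there are numbers $p_i\geq0$, indexed by the components of $\hat L$, such that $\sum_ip_i\leq c_1$ and
\begin{equation}\label{eq:local}
|d(L,w)-d(L',w)|\leq c_1+\sum_ip_i|w_i|
\end{equation}
for every characteristic vector $w$ of $\hat L$.
\end{thm}

Note that the weights $p_i$ do not depend on $w$. The linking matrices of $\hat L$ and of $L\cap L'$ are allowed to be singular.

\subsection{Rational genus from the linking matrix}

\begin{lem}\label{lem:genus}
Suppose that $L\cup\kappa$ is $R$-local and $L$ is $R$-regular. Let $\ell$ be the vector of linking numbers of $\kappa$ with the components of $L$, and let $u=\Lambda^{-1}\ell$. Then $\sum_i|u_i|\leq R^2$. As a knot in $S^3_L$, $\kappa$ has rational genus at most $\frac12R(1+R^2)$.
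\end{lem}

\begin{proof}
The first claim follows from $\sum_i|\ell_i|\leq R$ and $\|\Lambda^{-1}\|\leq R$.

Let $X$ be the exterior of $L\cup\kappa$. Apply Seifert's algorithm to one component of the diagram. Let each disk rise vertically from its Seifert circle, and close it off above the entire link. The other components pierce the resulting surface only where they cross over the chosen component. If that component has $x$ self-crossings, the surface has $x$ bands and at most $R-x$ punctures. We obtain classes $F_i$ and $F_\kappa$ in $H_2(X,\partial X)$, each of Thurston norm at most $R$.

With $N=|\det\Lambda|$, consider the integral class
\[
Z=N\Big(F_\kappa-\sum_iu_iF_i\Big)~.
\]
Since the Thurston norm is a seminorm \cite{Th}, $Z$ is represented by an embedded surface $F$ with $\chi_-(F)\leq NR(1+R^2)$. Let $\mu_j$ and $\lambda_j$ be the meridian and the Seifert longitude of $L_j$. The part of $\partial Z$ on the torus around $L_j$ is
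\[
N\Big(-u_j\lambda_j-\ell_j\mu_j+\sum_{i\neq j}\Lambda_{ji}u_i\,\mu_j\Big)=-Nu_j(\lambda_j+\Lambda_{jj}\mu_j)~.
\]
This is a multiple of the surgery slope. The part of $\partial Z$ on the torus around $\kappa$ meets the meridian $N$ times algebraically.

Cap off the inessential boundary curves of $F$ with disks, and join adjacent curves of opposite orientation with annuli. Then cap off the remaining curves around $L$ with meridian disks of the surgery solid tori, and discard the closed components. None of these operations increases $\chi_-$. Each component that is left is a rational Seifert surface for $\kappa$, and together they meet the meridian $N$ times. One of them therefore gives the asserted bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
In this proof, \emph{bounded} means bounded in terms of $R$ and $r$, and \emph{regular} means $R'$-regular with $R'$ bounded. The sum of a bounded number of estimates of the form \eqref{eq:local} has the same form.

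We will use the following fact repeatedly. Suppose that an $R'$-local link, with $R'$ bounded, contains a regular sublink. Write its linking matrix in blocks as $\left(\begin{smallmatrix}\Lambda&B\\B^T&G\end{smallmatrix}\right)$, where $\Lambda$ belongs to the sublink. The \emph{Schur complement} $Q=G-B^T\Lambda^{-1}B$ has bounded norm. The matrix is invertible exactly when $Q$ is, and its inverse is then
\[
\begin{pmatrix}\Lambda^{-1}+\Lambda^{-1}BQ^{-1}B^T\Lambda^{-1}&-\Lambda^{-1}BQ^{-1}\\-Q^{-1}B^T\Lambda^{-1}&Q^{-1}\end{pmatrix}~.
\]
Hence the whole link is regular if and only if $Q$ has an inverse of bounded norm.

\smallskip
(\emph{Step 1: one additional component})\;
Suppose that $L'=L\cup\kappa$. Let $W$ be the cobordism from $S^3_L$ to $S^3_{L'}$. In the trace of $L'$, the class $S$ of \S\ref{sec:surgery} is $[\kappa]-\sum_iu_i[L_i]$, because this class is orthogonal to the trace of $L$. It follows that $f$ is the Schur complement, so that $|f|$ and $|f|^{-1}$ are bounded. The spin-c structure defined by $w$ has
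\[
|q|=\Big|w_\kappa-\sum_iu_iw_i\Big|\leq|w_\kappa|+\sum_i|u_i|\,|w_i|~.
\]
Lemma \ref{lem:genus} and Proposition \ref{prop:one} now give \eqref{eq:local}.

\smallskip
(\emph{Step 2: auxiliary meridians})\;
In general, let $\kappa_1,\dots,\kappa_s$ be the components of $\hat L\setminus L$, so that $s\leq r$. Let $Q$ be the Schur complement of $\hat L$ relative to $L$, and let $Q_j$ be its upper left $j\times j$ block. The symmetric matrices $Q_1,\dots,Q_s$ have at most $r^2$ eigenvalues in all.

Consider the first $r^2+1$ even integers that are at least $2R$. Their reciprocals are separated by some $2\epsilon>0$ which depends only on $R$ and $r$. So one of these integers, say $a$, has $a^{-1}$ at distance at least $\epsilon$ from all of the above eigenvalues. The matrices $Q_j-a^{-1}I$ then have inverses of bounded norm.

Let $m_j$ be a small meridian of $\kappa_j$ with framing $a$, and let $m=m_1\cup\dots\cup m_s$. The link $\hat L\cup m$ is $R'$-local with $R'$ bounded. Since $a$ is even, $w$ remains characteristic when it is extended by zero on $m$.

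Start from $L$, add $m_1,\dots,m_s$ one at a time, and then add $\kappa_1,\dots,\kappa_s$ one at a time. In the first stage the linking matrices are $\Lambda\oplus aI$. In the second stage the Schur complements relative to $L\cup m$ are $Q_j-a^{-1}I$. So all of these links are regular. By Step 1, an estimate of the form \eqref{eq:local} holds between $L$ and the regular link $\hat L\cup m$.

\smallskip
(\emph{Step 3: the case $L\subset L'$})\;
Here $\hat L=L'$ is $R$-regular, so $\|Q^{-1}\|\leq R$. Continue the sequence of Step 2 by deleting the meridians one at a time. Relative to the union of $L$ and the meridians that remain, the Schur complement is $Q-a^{-1}P$, where $P$ is a coordinate projection. Because $a\geq2R$, its inverse has norm at most $2R$. These links are therefore regular as well, and the last one is $L'$. Step 1 gives \eqref{eq:local}.

\smallskip
(\emph{Step 4: the general case})\;
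Step 2 compares $L$ with the regular link $\hat L\cup m$. That link contains $L'$ and has at most $2r$ further components. Step 3, applied with larger but bounded values of $R$ and $r$, compares it with $L'$. Adding the two estimates proves the theorem. \qed

\section{Cutting and Joining the Covers}\label{sec:periodic}

From now on $K$ is an expansive knot, and all constants may depend on $K$.

\subsection{The periodic diagram}
Present the ambient homology sphere by surgery on a link with unimodular linking matrix. Slide $K$ over this link until all of its linking numbers with the link vanish. Then unknot $K$ by crossing changes, each realized by a $\pm1$-framed circle which has linking number zero with $K$.

The result is a framed link $\CL=\CL_1\cup\dots\cup\CL_k$ in the complement of an unknot, such that surgery on $\CL$ turns the unknot into $K$. No $\CL_j$ links the unknot algebraically. Draw $\CL$ in an annulus around the unknot, as the closure of a tangle diagram $\tau$. After adding kinks, the framing is the blackboard framing. Mark one point on each $\CL_j$.

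Let $L^n$ be the closure of $\tau^n$, with the blackboard framing. It is the preimage of $\CL$ in the $n$-fold cover of $S^3$ branched along the unknot. Hence $S^3_{L^n}=\Sigma_n$. Each component of $L^n$ projects homeomorphically onto a component of $\CL$. It therefore contains exactly one marked point, and we label it $(i,j)$ if this is the $j$-th marked point in the $i$-th copy of $\tau$. For the same reason, the number of its crossings and its framing are bounded independently of $n$.

The linking numbers in the infinite cyclic cover form a $k\times k$ matrix $\lambda(t)$ over $\Z[t,t^{-1}]$, with $\lambda(t)^T=\lambda(t^{-1})$. It presents the Alexander module, so $\det\lambda$ is $\Delta_K$ up to a unit; see \cite[Chapter 7]{Ro}. The linking matrix $\Lambda_n$ of $L^n$ is the block circulant matrix obtained by reducing $\lambda(t)$ modulo $t^n-1$.

As $K$ is expansive, $\lambda(t)^{-1}$ is analytic near the unit circle, and its Fourier coefficients are absolutely summable. Reducing this Fourier series modulo $t^n-1$ gives the inverse of $\Lambda_n$. Thus
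\begin{equation}\label{eq:wiener}
\sup_n\|\Lambda_n^{-1}\|<\infty~.
\end{equation}
In other words, there is an $R$ such that every $L^n$ is $R$-regular.

\subsection{Spin-c structures as words}
Let $\bar w_j=\lambda_{jj}(1)$. Since $\lambda_{jj}(t)=\lambda_{jj}(t^{-1})$, the framing of the component $(i,j)$ has the parity of $\bar w_j$. A \emph{word} of length $n$ is a sequence $v=(v_1,\dots,v_n)$ of \emph{letters} $v_i\in\Z^k$. We write $|v_i|$ for the maximum norm. The word defines the characteristic vector $w_{(i,j)}=\bar w_j+2v_{i,j}$. Denote the resulting spin-c structure on $\Sigma_n$ by $\fs(v)$, and put
\[
D(v)=d(\Sigma_n,\fs(v))~.
\]
The map $v\mapsto\fs(v)$ identifies $\Z^{kn}/\Lambda_n\Z^{kn}$ with the set of spin-c structures.

The zero word gives a structure $\fs_0$ which is invariant under the deck transformation $t$. The cokernel of $t-1$ on the finite group $\Z^{kn}/\Lambda_n\Z^{kn}$ is the cokernel of $\lambda(1)$, which vanishes. Hence $t-1$ is bijective, and $\fs_0$ is the only invariant structure. For a knot in $S^3$ and a prime power $n$, it is therefore the structure used in \cite{Ja}, which is defined by pull-back.

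\begin{thm}\label{thm:add}
There is a constant $c_1$ with the following property. For all $n,m\geq1$ there are numbers $p_1,\dots,p_{n+m}\geq0$ with sum at most $c_1$, such that every word $v$ of length $n+m$ satisfies
\[
\big|D(v_1,\dots,v_{n+m})-D(v_1,\dots,v_n)-D(v_{n+1},\dots,v_{n+m})\big|\leq c_1+\sum_ip_i|v_i|~.
\]
\end{thm}

\begin{proof}
Suppose that $\tau$ has $e$ endpoints on each side. Draw $\tau^n$ and $\tau^m$ in two boxes. Together the boxes contain some closed curves and exactly $2e$ arcs. Both $L^{n+m}$ and the split union $L^n\sqcup L^m$ are obtained by joining the endpoints of the arcs outside the boxes. The two patterns of joining strands do not depend on $n$ or $m$.

Replace each of the $2e$ arcs by two blackboard parallel copies. Join the first copies in the pattern of $L^{n+m}$, and the second copies in the pattern of $L^n\sqcup L^m$. Outside the boxes, let the second pattern pass over the first. Call the resulting blackboard framed link $\hat L$.

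It is the union of sublinks $L^{n+m}$ and $L^n\sqcup L^m$. These share the closed curves in the boxes, and $\hat L$ has at most $4e$ other components. Inside the boxes, the number of crossings along a component has been multiplied by at most a fixed factor. The number of crossings outside is fixed. So there is an $R$, independent of $n$ and $m$, such that $\hat L$ is $R$-local and both sublinks are $R$-regular.

Each component of $\hat L$ carries one marked point, and hence a label $(i,j)$ with $1\leq i\leq n+m$. Assign to it the number $\bar w_j+2v_{i,j}$. This is a characteristic vector of $\hat L$. On $L^{n+m}$ it gives the correction term $D(v)$. On $L^n\sqcup L^m$ it gives the sum of the other two terms, by additivity under connected sum. Now apply Theorem \ref{thm:local}, and collect the weights according to $i$.
\end{proof}

\subsection{Sampling the spin-c structures}
Fix an integer $B\geq1$ with $\|\Lambda_n\|\leq B$ for all $n$. Let $\CA$ be the finite set of letters of norm at most $B$.

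\begin{lem}\label{lem:sample}
\leavevmode
\begin{enumerate}
\item Every spin-c structure on $\Sigma_n$ is $\fs(v)$ for some $v\in\CA^n$.
\item There is a probability measure $\nu$ on $\Z^k$, with finite second moment and positive on each letter of $\CA$, that has the following property. If $V_1,V_2,\dots$ are independent with law $\nu$, then $\fs(V_1,\dots,V_n)$ is exactly uniformly distributed for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(\emph{Assertion} (i))\;
Given $v$, choose $z\in\Z^{kn}$ so that the coordinates of $\Lambda_n^{-1}v-z$ lie in $[-\frac12,\frac12]$. Then $v-\Lambda_nz\in\CA^n$.

\smallskip
(\emph{Assertion} (ii))\;
Let $\phi$ be a smooth, even, non-negative function on $\R/\Z$ which is supported in $\{|x|<\frac1{4B}\}$ and has $\int\phi^2=1$. Its Fourier coefficients $\hat\phi(m)$ are real and decay rapidly. They are positive for $|m|\leq B$. By Parseval's identity, the numbers $\hat\phi(m)^2$ form a probability measure on $\Z$. Its characteristic function is $\phi*\phi$, which vanishes unless $|x|<\frac1{2B}$. Let $\nu$ be the $k$-fold product of this measure.

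A character of $\Z^{kn}/\Lambda_n\Z^{kn}$ has the form $v\mapsto e^{2\pi i\,\xi\cdot v}$, where $\xi\in[-\frac12,\frac12]^{kn}$ and $\Lambda_n\xi\in\Z^{kn}$. Its expectation at $(V_1,\dots,V_n)$ is $\prod_{i,j}(\phi*\phi)(\xi_{i,j})$. If this is nonzero, then all $|\xi_{i,j}|<\frac1{2B}$. The integer vector $\Lambda_n\xi$ then has entries of absolute value less than $\frac12$, so $\xi=0$. Thus every nontrivial character has expectation zero, and the distribution is uniform.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $V_1,V_2,\dots$ be the random letters of Lemma \ref{lem:sample}. Then $D(V_1,\dots,V_n)$ has the law of the correction term of a uniformly chosen spin-c structure on $\Sigma_n$.

\subsection{Growth rates}
Suppose that a real sequence satisfies $|a_{n+m}-a_n-a_m|\leq c$ for all $n$ and $m$. Fekete's lemma, applied to $a_n+c$ and to $-a_n+c$, shows that $\alpha=\lim a_n/n$ exists and that $|a_n-n\alpha|\leq c$ for every $n$.

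By Theorem \ref{thm:add}, the hypothesis holds for each of the sequences
\[
D(0,\dots,0)~,\qquad\min_{v\in\CA^n}D(v)~,\qquad\E\,D(V_1,\dots,V_n)~,\qquad\max_{v\in\CA^n}D(v)~.
\]
For the third sequence we use that $\E|V_1|<\infty$. By Lemma \ref{lem:sample}, these are the four numbers in Assertion (i). This defines $d_0$, $d_{\min}$, $\dav$ and $d_{\max}$, and gives the stated bounds.

Next, split a word in $\CA^n$ into one letter and the parts before and after it. Theorem \ref{thm:add} shows that replacing this letter by another letter of $\CA$ changes $D$ by a bounded amount. Pass from a minimizing word to a maximizing word, one letter at a time. The values along the way have bounded gaps, which completes the proof of Assertion (i).

\subsection{The central limit theorem}
For a finite interval $I$ of positive integers, put
\[
X_I=D\big((V_i)_{i\in I}\big)-\E\,D\big((V_i)_{i\in I}\big)~,
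\]
and write $X_n$ for $X_{\{1,\dots,n\}}$. Let $\|\cdot\|_2$ denote the $L^2$-norm of a random variable.

\begin{lem}\label{lem:blocks}
There is a constant $c_1$ such that every partition of an interval $I$ into $q$ intervals $I_1,\dots,I_q$ satisfies
\[
\Big\|X_I-\sum_{j=1}^qX_{I_j}\Big\|_2\leq c_1\sqrt q~.
\]
\end{lem}

\begin{proof}
Suppose first that $J$ is the union of two adjacent intervals $J'$ and $J''$. The remainder $X_J-X_{J'}-X_{J''}$ has mean zero and depends only on the letters in $J$. By Theorem \ref{thm:add} and Minkowski's inequality, its $L^2$-norm is at most a constant $c_2$.

Now divide the list $I_1,\dots,I_q$ into two halves as evenly as possible, and repeat until only single intervals remain. This takes $\lceil\log_2q\rceil$ rounds. In round $j=0,1,\dots$ at most $2^j$ remainders appear. They depend on disjoint sets of letters, so they are independent, and their sum has norm at most $2^{j/2}c_2$. The sum over all rounds is at most $4c_2\sqrt q$.
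\end{proof}

Put $\sigma_n=\|X_n\|_2/\sqrt n$. Fix $\ell\geq1$, and partition $\{1,\dots,n\}$ into intervals of length $\ell$ and at most one shorter interval. Let $S_n$ be the sum of the corresponding variables $X_{I_j}$. Apart from one bounded term, it is a sum of $\lfloor n/\ell\rfloor$ independent copies of $X_\ell$. Hence $\|S_n\|_2/\sqrt n\to\sigma_\ell$, and $S_n/\sqrt n$ converges in distribution to the centered normal law of variance $\sigma_\ell^2$. Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\frac{\|X_n-S_n\|_2}{\sqrt n}\leq\frac{c_1}{\sqrt\ell}~.
\end{equation}
In particular, $\limsup_n|\sigma_n-\sigma_\ell|\leq c_1/\sqrt\ell$ for every $\ell$. So $\sigma_n$ converges to some $\sigma\geq0$, and
\[
\big|\,\|X_\ell\|_2-\sigma\sqrt\ell\,\big|\leq c_1\qquad\text{for every }\ell~.
\]
This is the assertion on the standard deviation. Moreover, \eqref{eq:approx} implies that for every real $\theta$,
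\[
\limsup_{n\to\infty}\Big|\E\,e^{i\theta X_n/\sqrt n}-e^{-\sigma_\ell^2\theta^2/2}\Big|\leq\frac{c_1|\theta|}{\sqrt\ell}~.
\]
Let $\ell\to\infty$. Then $X_n/\sqrt n$ converges in distribution to the centered normal law of variance $\sigma^2$. By Assertion (i), $X_n$ differs from $D(V_1,\dots,V_n)-n\dav$ by a bounded amount. This proves Assertion (ii).

\subsection{Positivity of the variance}
If $d_{\min}=d_{\max}$, then all four rates agree. By Assertion (i), $d(\Sigma_n,\fs)-nd_0$ is then uniformly bounded, and $\sigma=0$.

For the converse, fix $v\in\CA^\ell$ and let $n=q\ell$. For $1\leq j\leq q$, let $E_j$ be the event that the $j$-th block of $\ell$ letters equals $v$. These events are independent and have a common probability $p\in(0,1)$.

Use Theorem \ref{thm:add}, at most twice, to split the word into the $j$-th block and the parts before and after it. Those two parts are independent of $E_j$, and their expected contributions are given by Assertion (i). Conditionally on $E_j$, each $|V_i|$ has expectation at most $\max\{B,\E|V_1|\}$. It follows that
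\[
\big|\E[X_n\,|\,E_j]-(D(v)-\ell\dav)\big|\leq c_3~,
\]
where $c_3$ does not depend on $\ell$, $v$, $q$ or $j$.

Suppose that $d_{\min}<d_{\max}$. At least one of these two numbers differs from $\dav$. So we can choose $\ell$ and $v$ with $|D(v)-\ell\dav|\geq c_3+1$, and then $|\E[X_n\mathbf 1_{E_j}]|\geq p$ for every $j$. The variables $(\mathbf 1_{E_j}-p)/\sqrt{p(1-p)}$ are orthonormal, and $X_n$ has mean zero. Bessel's inequality gives $\|X_n\|_2^2\geq qp$. Letting $q\to\infty$ yields $\sigma^2\geq p/\ell>0$. This proves Assertion (iii), and with it the Main Theorem. \qed

\subsection{Proof of Corollary \ref{cor:conc}}
The first claim is part of Assertion (i). Expansive knots are closed under connected sum, mirror image and reversal, so their concordance classes form a group. On this group, $d_0$ is the limit of the homomorphisms $\delta_q/(2q)$ of \cite{Ja} as $q$ runs through the primes. Hence it is a well defined homomorphism. By \S\ref{sec:whitehead}, it is nonzero on a knot with $\Delta_K=1$, and such a knot is topologically slice \cite{FQ}. \qed

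\appendix
\section{Two Examples}\label{sec:examples}

\subsection{The figure-eight knot}
This knot is unknotted by one crossing change, so we may take $k=1$ and $\lambda(t)=\pm(t-3+t^{-1})$. It is amphichiral, so we may take the plus sign. Then $\Lambda_n$ is negative definite. For even $n$, the vector $w_i=(-1)^i$ is characteristic and $\Lambda_nw=-5w$. By \eqref{eq:definite},
\[
d(L^n,w)\geq\tfrac14\big(w^T\Lambda_n^{-1}w+n\big)=\tfrac n5~.
\]
Amphichirality also gives $d_{\min}=-d_{\max}$ and $\dav=0$. Hence $d_{\max}\geq\frac15$ and $\sigma>0$. The correction terms of these covers, divided by $\sqrt n$, converge in distribution to a nondegenerate centered normal law.

\subsection{A Whitehead double}\label{sec:whitehead}
Let $J$ be the right-handed trefoil, and let $K$ be its untwisted Whitehead double with positive clasp. Then $\Delta_K=1$, and every $\Sigma_n$ is an integral homology sphere. We show that $d_0(K)\leq-1$. The case $n=2$ of the calculation is in \cite{MO}.

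Start with the Borromean rings $O\cup\eta\cup C$. Perform $+1$ surgery on $C$, and replace a tubular neighborhood of $\eta$ by the exterior of $J$, so that $J$ is tied into the strands through $\eta$. The component $O$ becomes $K$.

In the $n$-fold cover of $S^3$ branched along $O$, the curves $\eta$ and $C$ lift to a closed chain of $2n$ unknots $\eta_1,C_1,\dots,\eta_n,C_n$. The $\eta_i$ form an unlink, and so do the $C_i$. After $J$ is tied in along every $\eta_i$, the manifold $\Sigma_n$ is $+1$ surgery on the $C_i$, which have pairwise linking numbers zero.

The components $C_1,C_3,\dots,C_{2\lfloor n/2\rfloor-1}$ pass through disjoint pairs of the $\eta_i$. They therefore form a split link in which each component has the knot type $J\#J$. The remaining components give a cobordism from a connected sum of $\lfloor n/2\rfloor$ copies of $S^3_{+1}(J\#J)$ to $\Sigma_n$, whose intersection form is the identity matrix. The knot $J\#J$ is alternating with signature $-4$, so $d(S^3_{+1}(J\#J))=-2$ by \cite[Corollary 1.5]{OS2}. Apply \eqref{eq:definite} to the cobordism with the opposite orientation, with a characteristic vector whose entries are $\pm1$. The result is
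\[
d(\Sigma_n)\leq-2\lfloor n/2\rfloor~,
\]
and hence $d_0(K)\leq-1$.

\end{document}
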